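\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}
\def\cO{{\cal O}}\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cQ{{\cal Q}}
\def\cS{{\cal S}}\def\cN{{\cal N}}\def\cE{{\cal E}}
\def\g{\gamma}\def\al{\alpha}\def\av{\alpha^{\vee}}\def\om{\omega}
\def\ep{\varepsilon}\def\ii{{\rm i}}

\begin{document}

\title{On the spectral variety of the elliptic Ruijsenaars operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral curve of the difference Lam\'e operator is hyperelliptic of genus $2\ell$ and covers an elliptic curve with $\ell(\ell+1)$ sheets. We extend both statements to every reduced root system, for all positive integer couplings and every step of infinite order. The spectral variety is irreducible and Cohen--Macaulay, and its quotient by the Weyl group is an affine space. Its degree over the abelian variety is the volume of one Weyl polytope, and its arithmetic genus is given by the number of interior lattice points of another. For $n$ particles the degree is $n^{n-2}(\ell(\ell+1))^{n-1}$, and we find explicit equations.
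\end{abstract}

\section{Introduction}

The Lam\'e operator with integer coupling $\ell$ is the basic example of a finite-gap operator. Its difference analogue is
\begin{equation}\label{lame}
L=\frac{\theta(z-\ell\g)}{\theta(z)}\,e^{\g\partial_z}
+\frac{\theta(z+\ell\g)}{\theta(z)}\,e^{-\g\partial_z},
\end{equation}
where $\theta(z)=\theta_1(z|\tau)$ is the odd Jacobi function. Krichever and Zabrodin \cite{KZ} showed that its double-Bloch eigenfunctions are parametrized by a hyperelliptic curve of genus $2\ell$; see also \cite{FV1}. Zabrodin \cite{Z}, in whose notation $z=2x$ and $\g=2\eta$, found explicit equations for this curve. He also observed that the relation between the Bloch multipliers follows from the gluing conditions $\Psi(j\g)=\Psi(-j\g)$, $1\le j\le\ell$, alone. This relation presents the curve as an $\ell(\ell+1)$-sheeted covering of $\cE=\C/(\Z+\tau\Z)$.

The operator (\ref{lame}) is the case $n=2$ of the Ruijsenaars operators \cite{R}
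\begin{equation}\label{Lm}
L_m=\sum_{|I|=m}\ \prod_{i\in I,\,j\notin I}
\frac{\theta(x_i-x_j-\ell\g)}{\theta(x_i-x_j)}\ \prod_{i\in I}e^{\g\partial_{x_i}},
\qquad m=1,\dots,n-1,
\end{equation}
where $I\subset\{1,\dots,n\}$ and the operators act on functions of the differences $x_i-x_j$. They have analogues for other root systems \cite{Ch,KH}. For integer $\ell$, eigenfunctions of (\ref{Lm}) were obtained by the nested Bethe ansatz \cite{Bi,HSY}, following \cite{FV2}. Chalykh \cite{C2} applied the gluing conditions to the model of type $BC_1$. In the differential case, Chalykh, Etingof and Oblomkov \cite{CEO} proved for all root systems that the Bloch eigenfunctions are parametrized by a covering of a product of elliptic curves. They also treated two difference examples of rank two and raised the question of a general difference theory. To our knowledge, no general formula for the number of sheets or for the genus has been given in higher rank. Here we find both.

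Let $R\subset V^*$ be a reduced root system of rank $r=\dim V$, with Weyl group $W$ and root lattice $Q$. Let $Y\subset V$ be the coweight lattice, dual to $Q$. Fix $W$-invariant integers $\ell_\al\ge1$ and put
$$
N_\al=\tfrac12\ell_\al(\ell_\al+1),\quad
\sigma=\sum_{\al>0}N_\al\al\in Q,\quad
\rho=\tfrac12\sum_{\al>0}\ell_\al\av\in Y,\quad
\Delta(x)=\prod_{\al>0}\theta(\al(x))^{\ell_\al}.
$$
Throughout, \emph{$\g$ has infinite order in $\cE$}. A \emph{double-Bloch function} is a meromorphic function $\Psi(x)=e^{k(x)/\g}f(x)$ on $V$ such that
\begin{equation}\label{bloch}
(f/\Delta)(x+y'+\tau y)=e^{-2\pi\ii\zeta(y)}(f/\Delta)(x),\qquad y,y'\in Y,
\end{equation}
where $k,\zeta\in V^*$. We call it \emph{admissible} if it is entire and satisfies the gluing conditions
\begin{equation}\label{glue}
\Psi(x)=\Psi(s_\al x)\quad\mbox{for }\ \al(x)=j\g,\quad \al\in R,\quad 1\le j\le\ell_\al .
\end{equation}
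The factors $e^{2\pi\ii\beta(x)/\g}$, $\beta\in Q$, are invariant under the shifts by $\g Y$, and we disregard them. Thus we retain from $k$ only the point $K$ of $\T={\rm Hom}(Y,\C^*)$ given by $K^\nu=e^{k(\nu)}$. The pair $(\zeta,K)$ is defined up to
\begin{equation}\label{equiv}
(\zeta,K^\nu)\longmapsto(\zeta+\beta'+\tau\beta,\ e^{2\pi\ii\g\beta(\nu)}K^\nu),
\qquad\beta,\beta'\in Q,
\end{equation}
which multiplies $f$ by $e^{-2\pi\ii\beta(x)}$. The classes of pairs form a $\T$-bundle $G$ over $\hat X=V^*/(Q+\tau Q)\cong\cE^r$. Compactifying the fibres to the toric variety $\bar\T$ of the fan of Weyl chambers gives a projective variety $\bar G$. Let $\Gamma_e\subset G$ be the set of pairs which carry a non-zero admissible function.

\begin{thm}\label{main}
The set $\Gamma_e$ is an irreducible variety of dimension $r$. Its closure in $\bar G$ is the image of a Cohen--Macaulay projective variety $\bar\Gamma$ under a finite birational $W$-equivariant map. If $\Gamma\subset\bar\Gamma$ is the part lying over $G$, the following holds.
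\begin{itemize}
\item[(i)] The points $p\in\Gamma$ parametrize admissible functions $\Psi(x,p)$ with $\Psi(\g\rho,p)=1$, and the functions $\Psi(x,\cdot)$ generate $\cO_\Gamma$ as an $\cO_G$-module. Each $\Psi(\cdot,p)$ is an eigenfunction of the Ruijsenaars operators (\ref{Lpi}). For generic $p$ it is, up to a constant, the only admissible function with its multipliers.
\item[(ii)] $\Gamma/W\cong\C^r$.
\item[(iii)] The degree of $\zeta:\bar\Gamma\to\hat X$ is
\begin{equation}\label{deg}
D(R)=\sum_J\,[Q:\Z J]\prod_{\al\in J}\ell_\al(\ell_\al+1),
\end{equation}
where $J$ runs over the sets of $r$ linearly independent positive roots. This is the volume, relative to $Q$, of the convex hull of $W\sigma$.
\item[(iv)] The arithmetic genus $(-1)^r(\chi(\cO_{\bar\Gamma})-1)$ equals $M-(-1)^r$, where $M$ is the number of points of $Y$ in the interior of the convex hull of $W\rho$.
\end{itemize}
\end{thm}

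For $R=A_1$, part (ii) is hyperellipticity, the degree is $\ell(\ell+1)$ and the genus is $2\ell$. For $R=A_{n-1}$ the sets $J$ are the trees on $n$ vertices, so
$$
D(A_{n-1})=n^{n-2}\bigl(\ell(\ell+1)\bigr)^{n-1}.
$$

In type $A$ we also obtain equations. Here $Y=\Z^n/\Z(1,\dots,1)$, and we write $\zeta_i=\zeta(e_i)$, $K_i=K^{e_i}$, $N=\frac12\ell(\ell+1)$ and $[s]=\theta(s\g)$. Define polynomials $B_s$ in $E=(E_1,\dots,E_{n-1})$ by $B_0=1$, $B_s=0$ for $s<0$, and
\begin{equation}\label{rec}
\sum_{m=0}^n[s-(\ell+1)m]\,E_mB_{s-m}=0,\qquad E_0=E_n=1 .
\end{equation}

\begin{thm}\label{expl}
The system $L_m\Psi=E_m\Psi$, $1\le m<n$, has a non-zero meromorphic double-Bloch solution with parameters $(\zeta,K)$ if and only if $(\zeta,K,E)$ comes from a point of $\Gamma$. In this case the pairs $(\zeta_1,K_1),\dots,(\zeta_n,K_n)$ are exactly the solutions $(\zeta_0,K_0)$ of
\begin{equation}\label{eqs}
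\sum_{s=0}^{n\ell}(-K_0)^{-s}B_s(E)\prod_{a=0}^{\ell}\theta(w_a-s\g)=0
\quad\mbox{whenever}\quad\sum_{a=0}^\ell w_a=\zeta_0+nN\g ,
\end{equation}
up to the identifications $(\zeta_0,K_0)\sim(\zeta_0+1,K_0)\sim(\zeta_0+\tau,e^{2\pi\ii\g}K_0)$.
\end{thm}

The two equations of \cite[Theorem 3.1]{Z} are the case $n=2$ of (\ref{eqs}), with $\{w_1,\dots,w_\ell\}$ equal to $\g\{0,\dots,\ell-1\}$ and to $\g\{0,\dots,\ell-2,\ell\}$. The variable $\zeta$ used there is $\zeta_0+N\g$.

Some restriction on $\g$ is needed, since (\ref{Lm}) has constant coefficients when $\ell\g\in\Z$. We do not treat steps of finite order or the system $BC_n$. Outside type $A$, the conditions (\ref{glue}) are part of our definition of the spectral variety.

Section 2 relates the operators to the gluing conditions. In Section 3 we study $\Gamma_e$ through its points at infinity, an approach to Bloch varieties that goes back to \cite{KT}. Section 4 computes the degree. In Section 5 we construct $\bar\Gamma$, and in Section 6 we find its genus. Section 7 proves Theorem \ref{expl}.

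\section{Ruijsenaars operators and the gluing conditions}

Let $\al_1,\dots,\al_r$ be the simple roots and $\om_1,\dots,\om_r\in Y$ the dual basis, so that $\rho=\sum\ell_{\al_i}\om_i$. Let $Q^\vee$ be the coroot lattice and $X=V/(Y+\tau Y)$. A \emph{theta function of order $m$} is an entire function of one variable whose quotient by $\theta^m$ has constant multipliers under $1$ and $\tau$. If it is non-zero, it has $m$ zeros in $\cE$. We use three simple facts.

{\it a)} The group $\g Y$ embeds in $X$, and its subgroups of finite index are Zariski dense.

{\it b)} A $\g$-periodic meromorphic function of $z$ with constant multipliers under $1$ and $\tau$ has the form $ce^{2\pi\ii mz/\g}$, $m\in\Z$. Indeed, its divisor on $\cE$ is $\g$-invariant, hence empty.

{\it c)} If $\Psi$ is admissible, $\lambda\in Y$ and $|\al_i(\lambda)|\le\ell_{\al_i}$ for all $i$, then
\begin{equation}\label{sym}
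\Psi(\g w\lambda)=\Psi(\g\lambda),\qquad w\in W.
\end{equation}
Indeed, (\ref{glue}) for the roots $\pm w\al_i$ gives $\Psi(\g ws_{\al_i}\lambda)=\Psi(\g w\lambda)$.

In defining the operators we take $R$ irreducible; otherwise each component is treated separately. Let $\mu$ be a minuscule coweight or the coroot $\varphi^\vee$ of the highest root, and let $T^\nu\Psi(x)=\Psi(x+\g\nu)$. Up to normalization, the corresponding operator of \cite{KH} (see also \cite[Section 6]{C3}) is
\begin{equation}\label{Lpi}
L_\mu=\sum_{\nu\in W\mu}A_\nu T^\nu+A_0,\qquad
A_\nu=\prod_{\al(\nu)>0}\ \prod_{m=0}^{\al(\nu)-1}
\frac{\theta(\al(x)+(m-\ell_\al)\g)}{\theta(\al(x)+m\g)} .
\end{equation}
Here $A_0=0$ if $\mu$ is minuscule. If $\mu=\varphi^\vee$, then
$$
A_0=\frac{[\ell_\varphi]}{[c]}\sum_{\beta\in W\varphi}
\frac{\theta(\beta(x)+(c+1)\g)}{\theta(\beta(x)+\g)}
\prod_{\al(\beta^\vee)>0}\frac{\theta(\al(x)-\ell_\al\g)}{\theta(\al(x))},
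\qquad c=\tfrac12\sum_{\al>0}\ell_\al\al(\varphi^\vee).
$$
The operators (\ref{Lm}) correspond to $\mu=\om_m$. The next lemma is an elliptic version of an observation of Chalykh \cite{C1,C2}.

\begin{lem}\label{pres}
The operator $L_\mu$ preserves the space of admissible functions with given $k,\zeta$.
\end{lem}

\begin{proof}
The coefficients of $\Delta^{-1}L_\mu\Delta$ are functions on $X$. For $A_0$ this follows from $\sum_{\al(\beta^\vee)>0}\ell_\al\al=c\beta$. So $L_\mu$ preserves the multipliers, and it suffices to examine $L_\mu\Psi$ at generic points of the hyperplanes $\al(x)=j\g$, $|j|\le\ell_\al$.

Split $\Psi=\Psi^++\Psi^-$ into parts even and odd under $s_\al$, which commutes with $L_\mu$. The part $\Psi^-$ vanishes on all these hyperplanes. The coefficients have at most simple poles at $j=0$. The only other poles are those of $A_{\mp\av}$ and $A_0$ at $j=\pm1$; they are simple, with opposite residues. Hence the even function $L_\mu\Psi^+$ is regular.

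Each term of $L_\mu\Psi^-$ is regular at $j=0$, because either $|\al(\nu)|\le\ell_\al$ or $A_\nu$ has no pole there. For $1\le j\le\ell_\al$, each term with a regular coefficient vanishes, because either $|j+\al(\nu)|\le\ell_\al$ or $A_\nu=0$. The polar part at $j=1$ multiplies $\Psi^-(x-\g\av)-\Psi^-(x)$. This function vanishes on the hyperplane $\al(x)=\g$ and is even with respect to it, so it has a double zero. Thus $L_\mu\Psi^-$ vanishes on all the hyperplanes.
\end{proof}

In type $A$ there is a converse, which extends \cite[Lemma 3.1]{Z}.

\begin{lem}\label{conv}
Every meromorphic double-Bloch joint eigenfunction of (\ref{Lm}) is admissible.
\end{lem}

\begin{proof}
The poles of $\Psi$ form a divisor on $X$. Suppose it has a component $H$ not of the form $x_i-x_j=t\g$, $t\in\Z$. By a), there is a non-zero real linear form $\lambda$ on $Y$ vanishing on $\{\nu:H+\g\nu=H\}$. Replacing $H$ by a translate, we may assume that no $H+\g\nu$ with $\lambda(\nu)<0$ is a pole. Put $I=\{i:\lambda(e_i)>0\}$ and $\nu=\sum_{i\in I}e_i$. Along $H-\g\nu$ exactly one term of $L_{|I|}\Psi=E_{|I|}\Psi$ has a pole, which is impossible.

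Now let $t$ be the least integer such that $x_i-x_j=t\g$ is a pole. Along $x_i-x_j=(t-1)\g$, the $i$-th term of $L_1\Psi=E_1\Psi$ is more singular than all the others unless its coefficient vanishes. So $t=\ell+1$. By symmetry the greatest such integer is $-\ell-1$. Therefore $\Psi$ is entire.

Its odd part $\Psi^-$ under $x_i\leftrightarrow x_j$ is again an eigenfunction of $L_1$, and it vanishes at $x_i=x_j$. The residue of the equation there shows that $\Psi^-=0$ at $x_i-x_j=\g$. For $1\le t<\ell$, the equation at $x_i-x_j=t\g$ then gives $\Psi^-=0$ at $x_i-x_j=(t+1)\g$.
\end{proof}

\section{Double-Bloch functions and the variety of multipliers}

In terms of $f$, the gluing conditions read
\begin{equation}\label{gf}
f(x)-K^{-j\av}f(x-j\g\av)=0\quad\mbox{for }\ \al(x)=j\g,\quad\al>0,\quad1\le j\le\ell_\al .
\end{equation}
They involve only the image of $K$ in $\T_0={\rm Hom}(Q^\vee,\C^*)$. Let $G_0$ be the corresponding quotient of $G$, and let $\cG$ be its compactification by the Weyl fan, with fibre $\bar\T_0$. The variety $\cG$ is smooth and is covered by charts $wU$, $w\in W$. The coordinates on $U$ are $\zeta$ and $u_i=K^{-\al_i^\vee}$.

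For $I\subset\{1,\dots,r\}$, let $\cG_I\subset U$ be the stratum where $u_i\neq0$ exactly for $i\in I$. Let $R_I$ be the subsystem generated by the $\al_i$, $i\in I$. Every stratum of $\cG$ is a $W$-translate of some $\cG_I$.

Under $x\mapsto x+\tau y$, the function $f$ is multiplied by a constant times $e^{-2\pi\ii b(y,x)}$, where $b=\sum_{\beta>0}\ell_\beta\,\beta\otimes\beta$. Since $b$ is $W$-invariant, $b(y,\av)$ depends only on $\al(y)$. So both terms of (\ref{gf}) are sections of one line bundle on the irreducible divisor $\{\al(x)=j\g\}\subset X$. On this divisor $x-j\g\av=s_\al x$. Hence the left-hand sides of (\ref{gf}), for local $f$ obeying (\ref{bloch}), define a morphism $\Phi$ of coherent sheaves on $X/W\times U$. Its source and target are flat over $U$. The kernels on the different charts glue to a sheaf $\cQ$ on $X/W\times\cG$.

We use the following theorem of Veselov, Styrkas and Chalykh \cite{VSC} (see also \cite{C1}). \emph{For any reduced root system with invariant positive integer multiplicities and for generic $K$, the conditions (\ref{gf}) have a polynomial solution with highest term $\prod_{\al>0}\al(x)^{\ell_\al}$.}

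\begin{lem}\label{flat}
The sheaf $\cQ$ is flat over $\cG$, and its restriction $\cQ_P$ to the fibre over any $P\in U$ is $\ker\Phi_P$.
\end{lem}

\begin{proof}
It suffices to show that ${\rm coker}\,\Phi$ is flat over $U$, and this can be checked analytically. Fix a $W$-orbit in $X$ and split it into classes modulo $\g Y$. The conditions link only points of the same class. Lift a class to a finite subset of a coset $a+\g Y\subset V$. Only roots of the subsystem
$$
R'=\{\al\in R:\ \al(a)\in\Z+\tau\Z+\g\Z\}
$$
impose conditions there. Since $1,\tau,\g$ are independent over ${\mathbb Q}$, there is $a_0=y'+\tau y$ with $y,y'\in Y\otimes{\mathbb Q}$ such that $\al(y),\al(y')\in\Z$ and $\al(a-a_0)\in\g\Z$ for all $\al\in R'$. In terms of the germs $e^{2\pi\ii b(y,x)}f(x+a_0)$, the map $\Phi$ is given by (\ref{gf}) for $R'$, on the hyperplanes $\al(x)=j\g$ themselves.

This local model does not depend on $\zeta$. It is invariant under $f\mapsto e^{-c(x)/\g}f$, $K\mapsto e^cK$ for $c\in V^*$, and these maps rescale the $u_i$ arbitrarily. As flatness is an open condition, we may assume $u=0$. By the local criterion of flatness, we must extend every element of $\ker\Phi|_{u=0}$ to an element of $\ker\Phi$.

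Such an element is a collection of germs $p_0g$, where $p_0=\prod_{\al\in R'_+}\prod_{j=1}^{\ell_\al}(\al(x)-j\g)$. Consider (\ref{gf}) for $R'$ as a linear system on polynomials of degree at most $\deg p_0$. At $u=0$ its solution space is $\C p_0$. For generic $u$ it is non-zero, by the theorem just quoted. Cramer's rule therefore gives a solution $\sum_\nu p_\nu(x)K^{-\nu}$ which is polynomial in $u$ and has constant term $p_0$. Extend $g$ by zero germs to the other points of the coset. Then
$$
\sum_\nu p_\nu(x)\,g(x-\g\nu)\,K^{-\nu}
$$
satisfies (\ref{gf}) coefficient by coefficient. Its germs at the points of our class give the required extension.
\end{proof}

Let $Z\subset\cG$ be the closed set where $H^*(X/W,\cQ_P)\ne0$. Put
$$
\delta_I(x)=\prod_{\al\in R_+\setminus R_I}\prod_{j=1}^{\ell_\al}\theta(\al(x)-j\g),
\qquad\sigma_I=\sum_{\al\in R_+\setminus R_I}N_\al\al .
$$
The equations $(\zeta+\g\sigma_I)(\om_j)=0$ in $\cE$, $j\notin I$, cut out of $\overline{\cG_I}$ a copy of the variety $\cG(R_I)$ attached to $R_I$. At its points we choose the representative $\zeta$ so that these equations hold in $\C$.

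\begin{lem}\label{bdry}
We have $Z\cap\overline{\cG_I}\subset\cG(R_I)$. For $P\in\cG(R_I)$, the global sections of $\cQ_P$ are the products $\delta_Ig$, where $g$ is a global section of the corresponding sheaf for $R_I$.
\end{lem}

\begin{proof}
On $\overline{\cG_I}$ we have $K^{-\av}=0$ for $\al\in R_+\setminus R_I$. So the conditions for these roots say that $f=\delta_Ig$. The function $\delta_I$ is invariant under the Weyl group $W_I$ of $R_I$. Hence $g$ obeys the gluing conditions for $R_I$, and also (\ref{bloch}) with $\Delta$ taken for $R_I$ and $\zeta$ replaced by $\zeta'=\zeta+\g\sigma_I$.

For $j\notin I$, the translations by $t\om_j$, $t\in\C$, commute with $W_I$ and preserve these conditions on $g$. So they act holomorphically on the cohomology of the sheaf of such $g$ on $X/W_I$, which is $H^*(\cQ_P)$. The values $t=1$ and $t=\tau$ act as $1$ and $e^{-2\pi\ii\zeta'(\om_j)}$. If the cohomology is non-zero, it follows that $\zeta'(\om_j)\in\Z+\tau\Z$. When $\zeta'(\om_j)=0$, a global $g$ is constant along $\om_j$ by Liouville's theorem.
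\end{proof}

In particular, $Z\cap\cG_\emptyset$ is the single point $u=0$, $\zeta=-\g\sigma$, where $f=\delta_\emptyset$. We call its $W$-translates \emph{vertices}; they generalize the points $\infty_\pm$ of \cite{Z}. The translates of the sets $Z\cap\cG_{\{i\}}$ are called \emph{edges}.

\begin{lem}\label{strata}
The variety $G_0$ contains no complete curve. Every irreducible closed subset $Z'\subset Z$ meets a translate of some $\cG_I$ with $|I|\le r-\dim Z'$.
\end{lem}

\begin{proof}
By (\ref{equiv}), $K^\nu$ trivializes over $G_0$ the pull-back of the line bundle $\g\nu\in X={\rm Pic}^0\hat X$, for each $\nu\in Q^\vee$. If a smooth complete curve $C$ maps to $G_0$, the induced homomorphism $X\to{\rm Pic}^0C$ kills the dense subgroup $\g Q^\vee$. So it is zero, $\zeta$ is constant on $C$, and then $K$ is constant too.

Now take a stratum of least dimension that meets $Z'$, say $\cG_I$. The intersection is complete and lies in $G_0(R_I)$, so it is finite. It is cut out of $Z'$ locally by $r-|I|$ equations, whence $\dim Z'\le r-|I|$.
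\end{proof}

\begin{prop}\label{Z}
The variety $Z$ is irreducible of dimension $r$ and equals $\{P:H^0(\cQ_P)\neq0\}$. At the vertex in $U$ it is smooth, with coordinates $u_1,\dots,u_r$. The derived dual of the direct image of $\cQ$ on $\cG$ is a Cohen--Macaulay sheaf $\cF$ of rank one on $Z$, with fibres $H^0(\cQ_P)^*$.
\end{prop}

\begin{proof}
By Lemma \ref{flat} and \cite[\S5]{Mu}, locally on $\cG$ there is a complex $C^0\to\dots\to C^r$ of vector bundles which computes the cohomology of $\cQ$ after any base change. It is exact off $Z$, and ${\rm codim}\,Z\ge r$ by Lemma \ref{strata}. On a smooth variety, a complex of vector bundles of length $r$ which is exact outside codimension $r$ is a resolution of its last cokernel \cite{BE}. So the dual complex resolves a sheaf $\cF$ with support $Z$ and fibres $H^0(\cQ_P)^*$. Having projective dimension at most $r$, this sheaf is Cohen--Macaulay of pure dimension $r$. Lemma \ref{bdry} now gives
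\begin{equation}\label{face}
Z\cap\overline{\cG_I}=Z(R_I).
\end{equation}

Over $\cG_\emptyset\cong\hat X$, division by $\delta_\emptyset$ identifies our family with the Poincar\'e bundle. So $\cF|_{u=0}$ has length one \cite[\S13]{Mu}. Near the vertex, $\cF$ is therefore the structure sheaf of an $r$-dimensional scheme whose maximal ideal is generated by $u_1,\dots,u_r$. This scheme is smooth.

By Lemma \ref{strata}, each component of $Z$ contains a vertex, and each vertex lies on only one component. If $r=1$, then $K^{\av}$ is a section of a line bundle of degree zero on each component. It has a pole at one vertex, a zero at the other, and no further zeros or poles. So each component contains both vertices. For any $r$, it follows from this and (\ref{face}) that the closed edges are irreducible curves joining adjacent vertices. A component through a vertex contains the edges through it, hence all the vertices. Thus $Z$ is irreducible, and $\cF$ has rank one.
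\end{proof}

The set $\Gamma_e$ is the preimage of $Z\cap G_0$ under the unramified covering $G\to G_0$ of degree $[Y:Q^\vee]$. Over the region $0<|u_i|\ll1$ near a vertex this covering is connected. Hence $\Gamma_e$ is irreducible. At its generic point the admissible function is unique up to a constant, and by Lemma \ref{pres} it is an eigenfunction of every $L_\mu$.

\section{The covering of the abelian variety}

Let $d(R)$ be the degree of $Z\to\hat X$, with $d(\emptyset)=1$. We compute it by pushing forward the divisor of $K^\nu$.

Let $\Omega=\bigcup_iW\om_i=-\Omega$, and let $\varpi_i\in V^*$ be the basis dual to the simple coroots. For $\om=w\om_i\in\Omega$ put
$$
\om^*=w\varpi_i,\qquad R_\om=\{\al\in R:\al(\om)=0\},\qquad
c(\om)=\sum_{\al>0}N_\al|\al(\om)| .
$$
By (\ref{face}), the components of $Z\setminus G_0$ are the varieties $Z(R_\om)$, $\om\in\Omega$. The one labelled by $\om$ maps with degree $d(R_\om)$ to the divisor $H_\om=\{\zeta(\om)=-\g c(\om)\}$ of $\hat X$. For $\nu\in Q^\vee$ we have $K^\nu=\prod_iu_i^{-\varpi_i(\nu)}$, and the $u_i$ are coordinates on $Z$ at the vertex. So $K^\nu$ has order $-\om^*(\nu)$ along $Z(R_\om)$.

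Recall that $K^\nu$ is a section of the pull-back of $\g\nu\in{\rm Pic}^0\hat X$. The multipliers of
$$
\frac{\theta(\zeta(\om)-\g c(\om))}{\theta(\zeta(\om)+\g c(\om))}
$$
show that $H_{-\om}-H_\om$ has class $2\g c(\om)\om$. The projection formula now gives
$$
d(R)\,\g\nu=\g\sum_{\om\in\Omega}c(\om)\,d(R_\om)\,\om^*(\nu)\,\om\quad\mbox{in }X.
$$
Since $\g Y$ embeds in $X$, we may cancel $\g$ and obtain an identity between linear maps of $\nu$. Its trace is
$$
r\,d(R)=\sum_{\om\in\Omega}c(\om)\,\om^*(\om)\,d(R_\om).
$$
The number $\om^*(\om)$ is a diagonal entry of the inverse Cartan matrix, that is, the ratio of the Cartan determinants of $R_\om$ and $R$. The Cartan determinant of $R$ is $[Y:Q^\vee]$. Therefore the degree $D(R)=[Y:Q^\vee]\,d(R)$ of $\Gamma_e\to\hat X$ satisfies
\begin{equation}\label{pyr}
r\,D(R)=\sum_{\om\in\Omega}c(\om)\,D(R_\om).
\end{equation}

The sum (\ref{deg}) obeys the same recursion. To see this, write $r$ times the sum as a sum over pairs $(J,\al)$ with $\al\in J$. The set $J'=J\setminus\{\al\}$ spans $\om^\perp$ for a unique pair $\pm\om\in\Omega$. The lattice $Q\cap\om^\perp$ is the root lattice of $R_\om$, and
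$$
[Q:\Z J]=|\al(\om)|\,[Q\cap\om^\perp:\Z J'].
$$
Summation over $\al$ produces the factor $2c(\om)$ for each pair $\pm\om$, which gives (\ref{pyr}). This proves (\ref{deg}). That sum is also the standard expression for the volume of the zonotope $\sum_{\al>0}[-N_\al\al,N_\al\al]$, which is the convex hull of $W\sigma$.

\section{The Baker--Akhiezer function and the Weyl covering}

The evaluations $f\mapsto f(x)$ are local sections of $\cF$, and they generate it. The section $f(-\g\rho)$ generates $\cF$ at the vertex in $U$, since $\delta_\emptyset(-\g\rho)\ne0$. Let $\cS$ be the $\cO_Z$-module of meromorphic functions generated on the chart $wU$ by the ratios
$$
f(x)/f(-\g w\rho),\qquad x\in V.
$$
By (\ref{sym}), the product $K^{-w\rho}f(-\g w\rho)$ does not depend on $w$. So $\cS$ is well defined, and
\begin{equation}\label{SF}
\cS\cong\cF\otimes\cN_\rho ,
\end{equation}
where $\cN_\rho$ is the line bundle generated by $K^{-w\rho}$ on $wU$. Our aim is to show that $\cS$ is a sheaf of rings. Lemma \ref{strata} will reduce this to a study near the edges.

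Fix $P\in Z\cap\cG_{\{i\}}$, and write $\al=\al_i$, $\ell=\ell_\al$, $s=s_\al$, $z=\al(x)$, $\delta=\delta_{\{i\}}$. Choose a branch $\kappa$ of $-\frac12\log u_i$ near $P$ and put
$$
F=e^{\kappa z/\g}f,\qquad u'_j=u_je^{\kappa\al(\al_j^\vee)}\quad(j\ne i).
$$
Then $F$ obeys (\ref{gf}) with $K$ replaced by the $s$-invariant point $Ke^{-\kappa\al}$, whose coordinates are $1$ and the $u'_j$. Consequently $sF$ obeys the same conditions. At $P$ we have $F=\delta\,\phi(z)$, where $\phi$ is a theta function of order $\ell$ with $\phi(j\g)=\phi(-j\g)$ for $1\le j\le\ell$. We use the following count of zeros.

\medskip\noindent
$(*)$ \emph{Let $\psi(z)$ be entire and vanish at $j\g$ for $|j|\le\ell$. If
$$
{\rm Wr}(z)=\phi(z+\g)\psi(z)-\phi(z)\psi(z+\g)
$$
is a non-zero theta function of order $2\ell$, then $f(-\g\rho)\ne0$.}

\medskip\noindent
Indeed, ${\rm Wr}$ vanishes at the $2\ell$ points $j\g$, $-\ell\le j<\ell$. So it does not vanish at $\ell\g$, and $\phi(-\ell\g)=\phi(\ell\g)\ne0$.

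For $\psi(z)=\phi(z)-\phi(-z)$, the function ${\rm Wr}$ is a theta function of order $2\ell$. If it is non-zero for every non-zero $\phi$ at $P$, then $(*)$ shows that $f(-\g\rho)$ generates $\cF$. In that case $\cS=\cO_Z$ near $P$.

Otherwise we call $P$ \emph{special}. Then $\phi(-z)/\phi(z)$ is $\g$-periodic for some $\phi$. By b), a shift of $\kappa$ by a multiple of $\pi\ii$ makes this $\phi$ even or odd. The space of all $\phi$ at $P$ is then stable under $z\mapsto-z$. An odd $\phi$ would have $2\ell+1$ zeros, so \emph{all $F$ at a special point are $s$-invariant}. Moreover, a point near $P$ is determined by the multipliers of $F/\Delta$ and by $u'$. Hence $s$ fixes $P$ and the functions $u'_j$, and $F\mapsto sF$ lifts its action.

\begin{prop}\label{reg}
The sections of $\cS$ are regular on the normalization $\tilde Z$ of $Z$.
\end{prop}

\begin{proof}
The locus in $Z$ where this fails is closed, and is either empty or of pure dimension $r-1$. By Lemma \ref{strata}, it suffices to show that it contains no special point $P$. If a ratio $f(x)/f(-\g\rho)$ were not regular over $P$, it would be unbounded along some holomorphic arc $P(t)$ in $Z$ with $P(0)=P$. We may take $P(t)$ generic for $t\ne0$, so that $sP(t)\ne P(t)$. Choose the solution $F_t$ holomorphic in $t$, with $F_0=\delta\phi\ne0$. It is enough to prove that $F_0(-\g\rho)\neq0$.

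Write $F_t-sF_t=t^mF'+O(t^{m+1})$, where $F'\ne0$ and $m\ge1$. The ratio
$$
sF_t/F_t=1-t^mF'/F_0+\dots
$$
has constant multipliers, equal to $1$ along the periods in $\ker\al$. So $F'/F_0$ changes by constants under the periods, and these constants vanish on $\ker\al$. Passing to the limit in the gluing conditions for $F_t-sF_t$, we find $F'=\delta\psi$ with $\psi$ entire and vanishing at $z=j\g$, $|j|\le\ell$. By Liouville's theorem $\psi$ depends only on $z$, and it is odd.

Put $q=\psi/\phi$. The function $q(z+\g)-q(z)$ is elliptic, so ${\rm Wr}$ is a theta function of order $2\ell$. If it were zero, $q$ would be $\g$-periodic. Its derivative, being also elliptic, would be constant. Then $q$ would be constant and odd, contrary to $F'\ne0$. So $(*)$ applies.
\end{proof}

Thus on the normalization $\tilde\Gamma$ of $\Gamma_e$ there is an admissible function $\Psi(x,p)$ with $\Psi(\g\rho,p)=\Psi(-\g\rho,p)=1$. By (\ref{sym}), the regular functions
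$$
\ep_i(p)=\Psi(\g\om_i-\g\rho,\,p),\qquad i=1,\dots,r,
$$
are $W$-invariant.

\begin{prop}\label{quot}
The map $\ep=(\ep_1,\dots,\ep_r)$ is finite and identifies $\tilde\Gamma/W$ with $\C^r$.
\end{prop}

\begin{proof}
By $W$-invariance, it suffices to examine limit points in $\tilde Z$ over $U$. There $\ep_i=K^{\om_i}h_i$, where $h_i=f(\g\om_i-\g\rho)/f(-\g\rho)$ is regular. Where $u_i=0$, Lemma \ref{bdry} with $I=\{j:j\neq i\}$ gives
$$
h_i=\delta_I(\g\om_i-\g\rho)/\delta_I(-\g\rho)\ne0,
$$
because $\om_i-\rho$ is antidominant. Also $K^{\om_i}\to\infty$ as $u_i\to0$, since $\om_i$ is a non-negative combination of simple coroots in which $\al_i^\vee$ occurs. So $\ep$ is proper. It is finite because $G_0$ contains no complete curve.

Consider the fibre over the point $\ep_i=c_it^{\sigma(\om_i)}$, where the $c_i$ are generic and $t\to\infty$. Suppose it has a limit point over $\cG_I$ with $I\ne\emptyset$. Let $\lambda$ be the sum of the positive coroots of $R_I$. Since $\al_i(\lambda)=2$ for $i\in I$, the function
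$$
\prod_i\ep_i^{\al_i(\lambda)}=K^\lambda\prod_ih_i^{\al_i(\lambda)}
$$
is bounded near that point. But on our fibre it is a constant times $t^{\sigma(\lambda)}$, which tends to infinity. So all limit points are vertices.

Near the vertex in $U$, the monomial $\prod_i\ep_i^{-\al_i(\al_j^\vee)}$ is $u_j$ times a unit. Hence $\ep$ determines $u$, and then $K^{\om_i}=\ep_i/h_i$. The degree of $\ep$ is therefore at most $|W|$. The group $W$ acts faithfully, as it permutes the vertices freely. So $\tilde\Gamma/W\to\C^r$ is finite and birational, hence an isomorphism.
\end{proof}

In type $A$, only the term $I=\{1,\dots,m\}$ of (\ref{Lm}) survives at $x=-\g\rho$. So the eigenvalue $E_m$ is a non-zero constant multiple of $\ep_m$.

\begin{prop}\label{ring}
The sheaf $\cS$ is a sheaf of rings.
\end{prop}

\begin{proof}
By (\ref{SF}), $\cS$ is Cohen--Macaulay, and it contains $1$. So it suffices to show that the support of $(\cS\cdot\cS)/\cS$ has dimension at most $r-2$. By Lemma \ref{strata}, we again need to consider only a special point $P$.

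Let $\cO\subset S\subset A$ be the analytic stalks at $P$ of $\cO_Z$, of $\cS$ and of the direct image of $\cO_{\tilde Z}$. A superscript $+$ denotes $s$-invariants. Since all $F$ at $P$ are $s$-invariant, the ratios $(F(x)+F(sx))/F(-\g\rho)$ generate $S$. Thus $S=\cO S^+$, and it remains to prove $S^+=A^+$.

Put $h=F(\g\om_i-\g\rho)/F(-\g\rho)\in S^+$. On the edge, $h$ is a non-zero multiple of the function $\ep$ for $A_1$. By Proposition \ref{quot}, it is a coordinate on the quotient of the normalized edge by $s$, near the preimage of $P$. Hence $(h,u')$ is a finite map from each germ of $\tilde Z/s$ over $P$ onto a germ of $\C^r$.

At a generic point of the edge, $Z$ is smooth and the $u'_j$ cut out the edge transversally, because this holds near a vertex. So a generic point of the axis $u'=0$ has at most one preimage in all these germs together, and the map is unramified there. Therefore each germ maps isomorphically, and different germs have different values of $h$. It follows that polynomials in $h$ span $A^+/{\mathfrak m}A^+$, where ${\mathfrak m}$ is the maximal ideal of $\cO^+$. It also follows that the functions in $A^+$ vanishing on the edge lie in ${\mathfrak m}A^+$.

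By Lemma \ref{bdry}, the restrictions of $S$ to the edge form the corresponding module for $A_1$. That module contains $1$, and the equation $E\Psi=L\Psi$ shows that it is stable under multiplication by $h$. Averaging over $s$, we see that $S^+$ maps onto $A^+/{\mathfrak m}A^+$. Nakayama's lemma gives $S^+=A^+$.
\end{proof}

We now define
$$
\bar\Gamma={\rm Spec}\,\cS\times_{\cG}\bar G .
$$
Toric varieties are Cohen--Macaulay \cite{Fu} and $\cG$ is smooth, so the finite map $\bar G\to\cG$ is flat. Hence $\bar\Gamma$ is Cohen--Macaulay, and it is a finite birational cover of the closure of $\Gamma_e$.

By construction, the functions $\Psi(x,\cdot)$ are regular on $\Gamma$ and generate $\cO_\Gamma$. The eigenvalue equations hold at generic points, and so everywhere by continuity. Since the $\ep_i$ are regular on $\Gamma$, Proposition \ref{quot} gives $\Gamma/W\cong\C^r$. Together with Section 4, this proves parts (i)--(iii) of Theorem \ref{main}.

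\section{The genus}

Call a line bundle $\cN$ on $\cG$ \emph{monomial} if it is generated on each chart $wU$ by a monomial $K^{\nu_w}$, with all $\nu_w\in Y$ congruent modulo $Q^\vee$. The same monomials define a line bundle $\cN_0$ on $\bar\T_0$.

\begin{lem}\label{euler}
For monomial $\cN$ we have $\chi(\cG,\cF\otimes\cN)=\chi(\bar\T_0,\cN_0)$.
\end{lem}

\begin{proof}
The canonical bundles of $\cG$ and $\bar\T_0$ are the ideals of their boundaries. They are monomial and correspond to each other. By Serre duality on both varieties, it suffices to prove, for all monomial $\cN$, that
$$
\chi(X/W\times\cG,\ \cQ\otimes\cN)=(-1)^r\chi(\bar\T_0,\cN_0).
$$
Under twisting by powers of a relatively ample monomial bundle, both sides change polynomially. So we may assume that $\cN_0$ has no higher cohomology and that $\cQ\otimes\cN$ has no higher direct images on $X/W\times\hat X$.

Let $K^\nu$, $\nu\in\Pi$, be the monomial basis of $H^0(\cN_0)$. The direct image of $\cQ\otimes\cN$ consists of the sums $\sum_{\nu\in\Pi}f_\nu(x,\zeta)K^\nu$ which satisfy (\ref{gf}). Put $g_\nu(y)=f_\nu(y-\g\nu)$, and $g_\nu=0$ for $\nu\notin\Pi$. The conditions become
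$$
g_\nu(y)=g_{\nu+j\av}(y)\quad\mbox{for }\ \al(y)=(j+\al(\nu))\g .
$$
They are linear over functions of $y$ and do not involve $\zeta$. By (\ref{equiv}), the shift $\zeta\mapsto\zeta+\tau\beta$ multiplies every $g_\nu$ by $e^{-2\pi\ii\beta(y)}$. So the collections $(g_\nu)$ are the sections of ${\cal M}\otimes{\cal P}$ on $X\times\hat X$, where ${\cal P}$ is the Poincar\'e bundle and ${\cal M}$ is a coherent sheaf of rank $|\Pi|$ on $X$.

These two sheaves have the same cohomology. Indeed, both are direct images of one sheaf on $X/W\times X\times\hat X$, supported on the union of the sets $\{(Wx,x+\g\nu,\zeta)\}$, $\nu\in\Pi$, and both projections of this union are finite. Finally, the derived direct image of ${\cal P}$ on $X$ is the skyscraper at $0$, placed in degree $r$ \cite[\S13]{Mu}. Hence $\chi({\cal M}\otimes{\cal P})=(-1)^r|\Pi|$.
\end{proof}

The direct image of $\cO_{\bar G}$ on $\cG$ is a sum of monomial line bundles, one for each class in $Y/Q^\vee$. The same monomials describe the direct image of $\cO_{\bar\T}$ on $\bar\T_0$. So (\ref{SF}) and Lemma \ref{euler} give
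$$
\chi(\cO_{\bar\Gamma})=\chi(\bar\T,{\cal A}^{-1}),
$$
where ${\cal A}$ is the ample line bundle on $\bar\T$ whose polytope is the convex hull of $W\rho$. By Ehrhart reciprocity \cite{Fu}, the right-hand side is $(-1)^rM$. This completes the proof of Theorem \ref{main}.

\section{Explicit form of the spectral variety for $n$ particles}

Let $R=A_{n-1}$. We begin with the first assertion of Theorem \ref{expl}, of which only the direct implication remains. A joint eigenfunction $\Psi$ with parameters $P\in G$ is admissible by Lemma \ref{conv}. By Proposition \ref{Z} and (\ref{SF}), it defines a non-zero linear form on the finite-dimensional algebra $\cO_\Gamma/{\mathfrak m}_P\cO_\Gamma$, sending $\Psi(x,\cdot)$ to $\Psi(x)$. The functions $\Psi(x,\cdot)$ span this algebra. So the eigenvalue equations show that the form kills the ideal generated by the functions $E_m(\cdot)-E_m$. This ideal is therefore proper, and we obtain the required point of $\Gamma$.

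For $p\in\Gamma$, let $\phi_i(z)$ be the value of $\Psi(x,p)$ when $x_i=z$ and the other coordinates are $\ell\g,2\ell\g,\dots,(n-1)\ell\g$, in this order. It is a theta function of order $(n-1)\ell$. With $k_i=k(e_i)$, the quotient
\begin{equation}\label{type}
e^{-k_iz/\g}\phi_i(z)\Big/\prod_{a=1}^{n-1}\theta(z-a\ell\g)^\ell
\end{equation}
has multipliers $1$ and $e^{-2\pi\ii\zeta_i}$.

By (\ref{sym}), the values $v_s=\phi_i(s\g)$, $0\le s\le n\ell$, do not depend on $i$ and are $W$-invariant functions of $p$. So they are polynomials in $E$, and $v_0=1$. Put
$$
\psi_i(z)=\frac{\phi_i(z)}{\prod_{t=0}^{n\ell}\theta(z-t\g)},\qquad
b_s=\frac{[n\ell]!}{[s]!\,[n\ell-s]!}\,v_s ,
$$
where $[s]!=[1]\cdots[s]$, and $b_s=0$ for all other integers $s$. The residue of $\psi_i$ at $s\g$ is $(-1)^sb_s$ times a constant independent of $i$ and $s$.

\begin{lem}\label{baxter}
The $b_s$ satisfy (\ref{rec}) for all $s\in\Z$. In particular, $b_s=B_s(E)$.
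\end{lem}

The recursion has the form of the Wronski relation of Noumi and Sano \cite{NS}. We derive it from Casorati determinants, as is usual for Baxter equations (cf.\ \cite{KLWZ}).

\begin{proof}
It suffices to work near the vertex in $U$. For $0\le m\le n$ let $M_m=\det(\psi_i(z-j\g))$, where $1\le i\le n$ and $j\in\{0,\dots,n\}\setminus\{m\}$. Since $f\to\delta_\emptyset$ as $u\to0$, the function $\psi_i$ is proportional to
$$
e^{k_iz/\g}\Bigl(\prod_{t=(i-1)\ell}^{i\ell}\theta(z-t\g)^{-1}+O(u)\Bigr).
$$
The diagonal term dominates each determinant, so $M_0\ne0$.

The poles of $M_m$ are simple, because the residues of its entries do not depend on $i$. Hence $M_m\prod_{t=0}^{n\ell+n}\theta(z-t\g)$ is a theta function of order one. For $m=0$ its zero is $z=0$. Comparing multipliers, we get
$$
M_m/M_0=C_m\,\theta(z-(\ell+1)m\g)/\theta(z),
$$
and the diagonal terms give $C_m=K_1\cdots K_m(1+O(u))$. Each $\psi_i$ therefore solves
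\begin{equation}\label{TQ}
\sum_{m=0}^n(-1)^mC_m\,\theta(z-(\ell+1)m\g)\,\psi(z-m\g)=0 .
\end{equation}
The residue at $z=s\g$ is (\ref{rec}) with $C_m,b_s$ in place of $E_m,B_s$. Taking $s=1,\dots,n$ in turn shows that the $C_m$ are polynomials in $E$.

The eigenvalue equations give $E_m=K_1\cdots K_m(1+O(u))$ as well. So the monomials in $E$ have expansions $K^\lambda(1+O(u))$ with distinct dominant $\lambda\in Y$. If $\lambda$ is maximal in the dominance order among those occurring in $C_m$, then $K^\lambda$ survives in the expansion of $C_m$. Hence $\lambda\le e_1+\dots+e_m$. The latter coweight is minuscule or zero, so no other dominant coweight lies below it. Thus $C_m=E_m$.
\end{proof}

Now fix any $p\in\Gamma$ and any pair $(\zeta_0,K_0)$, $K_0=e^{k_0}$. Let $\phi$ run over the theta functions of order $(n-1)\ell$ whose multipliers are as in (\ref{type}), with $k_0,\zeta_0$ in place of $k_i,\zeta_i$. Put $\psi=\phi/\prod_{t=0}^{n\ell}\theta(z-t\g)$. If $\sum w_a=\zeta_0+nN\g$, the function
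$$
e^{-k_0z/\g}\,\psi(z)\prod_{a=0}^\ell\theta(w_a-z)
$$
is elliptic, so its residues sum to zero. The products $\prod_a\theta(w_a-z)$ span a space of dimension $\ell+1$, and the $\phi$ form a space of dimension $(n-1)\ell$. Both spaces restrict injectively to the $n\ell+1$ points $s\g$. So under the residue pairing each is the annihilator of the other.

Consequently, (\ref{eqs}) holds if and only if some $\phi$ takes the values $v_s$ at these points. In particular, every pair $(\zeta_i,K_i)$ is a solution.

Conversely, suppose such a $\phi$ exists. For the corresponding $\psi$, the left-hand side of (\ref{TQ}) with $C_m=E_m$ is entire by Lemma \ref{baxter}. It is a theta function of order $-\ell$, so it vanishes. Thus $\psi$ solves (\ref{TQ}), and so do $\psi_1,\dots,\psi_n$.

If $M_0\ne0$ at $p$, the operator in (\ref{TQ}) factorizes as
$$
\theta(z)\,D_n\cdots D_1,\qquad D_j=1-\frac{y_j(z)}{y_j(z-\g)}\,e^{-\g\partial_z},
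\qquad y_j=D_{j-1}\cdots D_1\psi_j .
$$
Each $D_j$ preserves the multipliers of our functions, so $y_j\neq0$ has the multipliers of $\psi_j$. A factorization with non-zero $y_j$ having these multipliers exists at every $p$. To obtain it, approach $p$ along an arc on which $M_0\ne0$, divide each $y_j$ by the appropriate power of the parameter, and pass to the limit.

Apply $D_1,D_2,\dots$ to $\psi$ in turn. Some $D_j$ kills a non-zero function $y$ with the multipliers of $\psi$. Then $y/y_j$ is $\g$-periodic, and b) shows that $(\zeta_0,K_0)\sim(\zeta_j,K_j)$. This proves Theorem \ref{expl}.

\section*{Appendix. Examples}

For two, three and four particles, Theorem \ref{main} gives
$$
\begin{array}{c|c|c}
n&\mbox{degree over }\hat X&\mbox{arithmetic genus}\\ \hline
2&\ell(\ell+1)&2\ell\\
3&3\ell^2(\ell+1)^2&9\ell^2-3\ell\\
4&16\ell^3(\ell+1)^3&64\ell^3-18\ell^2+6\ell
\end{array}
$$
For $G_2$ the degree is $3(a+b)(a+3b)$, where $a$ and $b$ are the values of $\ell_\al(\ell_\al+1)$ on the short and the long roots. For $n=3$ and $\ell=1$, the polynomials in (\ref{eqs}) are $(B_0,B_1,B_2,B_3)=(1,E_1,E_2,1)$.

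\end{document}
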